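\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumitem}
\usepackage[top=3cm, bottom=3cm, left=2.5cm, right=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Bp}{\mathcal{B}_p}
\newcommand{\BMO}{\mathsf{BMO}}
\newcommand{\pvar}{{p\text{-}\mathrm{var}}}
\newcommand{\qvar}{{q\text{-}\mathrm{var}}}
\newcommand{\Ltwo}[1]{\bigl\|\,#1\,\bigr\|_2}

\begin{document}

\title[BSDEs with Young drift via a mean-square estimate]
{Backward stochastic differential equations with Young drift via a mean-square estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

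\begin{abstract}
  We give a short proof of the theorem of Diehl and Zhang on backward stochastic
  differential equations with a Young drift. Existence, uniqueness, the BMO bound and both
  continuity statements are read off from one $L^2$ estimate, and comparison is inherited
  from the classical theory. Neither an extended It\^o formula nor exponential moments are needed.
\end{abstract}

\maketitle

\section{Introduction}

Backward stochastic differential equations (BSDEs) with a Lipschitz driver are
well-posed in $L^2$, as shown by Pardoux and Peng \cite{PP}.
Diehl and Friz \cite{DF} added a drift governed by an irregular deterministic path $\eta$,
\begin{align}
  \label{eq:BSDE}
  Y_t = \xi + \int_t^T f(r,Y_r,Z_r)\,dr + \int_t^T g(Y_r)\,d\eta_r - \int_t^T Z_r\,dW_r,
  \qquad t \le T,
\end{align}
and proved by a flow transformation that the solutions for smooth approximations of $\eta$ converge.

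For $\eta$ of finite $q$-variation, $q<2$, bounded $\xi$ and $g \in C^2_b$,
Diehl and Zhang \cite{DZ} solved \eqref{eq:BSDE} as an integral equation.%
\footnote{Variation norms and the Young integral are reviewed in Section \ref{sec:appendix}.}
They construct an invariant ball and a contraction on short intervals, in norms of BMO type,
using It\^o's formula for processes with a Young part.
Comparison with two Young ODEs makes the solution global.
Their $L^2$ estimate in the terminal value takes a further argument,
by linearization and exponential moments.

The result has since been extended in several directions.
Becherer and Sun \cite{BS} treat systems and paths with jumps. They replace the ODEs by a direct
a priori bound, and keep the It\^o formula and the local contraction.
In \cite{SZZ} the path may depend on a space variable. There the solution comes from a modified
Picard iteration, and comparison from a study of linear equations.
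In \cite{FSZZ} rough paths are covered, for smoother $g$, with the help of the
John--Nirenberg inequality.

These works all construct the solution in norms of BMO type, for a reason explained in
\cite[Remark 2.4]{BS}. The $p$-variation of $g(Y)-g(Y')$ involves the product of $\sup|Y-Y'|$ with the
$p$-variation of a solution, and separating these factors by H\"older's inequality loses integrability.
Liang and Tang \cite{LT} do measure variation with respect to ordinary moments,
in their theory for linear $g$, where no such product occurs.

The observation of this note is that the loss can be avoided. Since $\eta$ is deterministic,
the Young integral is controlled by sums of squared increments along \emph{deterministic} partitions
(Lemma \ref{lem:young}). Along such a partition the troublesome product is
$\sum_i |Y_{t_i}-Y'_{t_i}|^2\,|Y'_{t_{i+1}}-Y'_{t_i}|^2$.
If $Y'$ obeys a BMO bound, summation by parts bounds its mean by a constant times
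$\E \sup|Y-Y'|^2$ (Lemma \ref{lem:composition}).
This leads to an $L^2$ estimate for the distance between a solution and an approximate solution.
We apply it twice. With zero as the approximate solution it gives the BMO bound.
With a second solution it gives uniqueness and both continuity statements, and it makes the smooth
approximations a Cauchy sequence. The invariant ball, the local contraction, the ODEs, the extended
It\^o formula and the exponential moments all drop out.

The individual devices are known. The proof of Lemma \ref{lem:young} is the dyadic argument
for the sewing lemma \cite{FP}, and variation in the mean is used in \cite{LT}.
The summation by parts is the one behind Garsia's lemma \cite{G}.
That BMO coefficients need not cost integrability is the theme of Delbaen and Tang \cite{DT},
in a semimartingale setting. Smooth approximation is the method of \cite{DF}, and our proof of
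comparison is that of \cite{DZ}. Beyond basic facts we quote only Young's theorem, L\'epingle's
inequality and the classical results on Lipschitz BSDEs, all of which are also used in \cite{DZ}.

Section \ref{sec:main} contains the theorem and its proof.
Section \ref{sec:appendix} states the quoted results and proves the two lemmas.

\section{Main result}
\label{sec:main}

Let $W$ be a $d$-dimensional Brownian motion with augmented filtration $(\F_t)_{t\le T}$,
and let $\E_t := \E[\,\cdot\,|\F_t]$. For a path $X$ we write $X_{u,v} := X_v - X_u$.
Its $p$-variation and its supremum norm on an interval $I$ are $|X|_{p;I}$ and $|X|_{\infty;I}$,
and $I$ is omitted when it is $[0,T]$.
The norms of $L^2(\Omega)$ and $L^\infty(\Omega)$ are $\|\cdot\|_2$ and $\|\cdot\|_\infty$.
Partitions are always finite and deterministic.

\begin{definition}
  Let $p>2$. For $Y$ real-valued, continuous and adapted, and $Z$ progressively measurable with
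  values in $\R^d$, put
  \begin{align*}
    \|Y\|_{p,2} &:= \sup_{t\le T} \bigl\| \E_t\bigl[ |Y|_{p;[t,T]}^2 \bigr] \bigr\|_\infty^{1/2}
      + \|Y_T\|_\infty, \\
    \|Z\|_{\BMO} &:= \sup_{t\le T} \Bigl\| \E_t \int_t^T |Z_r|^2\,dr \Bigr\|_\infty^{1/2}, \\
    \|(Y,Z)\|_{\HH} &:= \E\Bigl[ |Y|_\infty^2 + |Y|_p^2 + \int_0^T |Z_r|^2\,dr \Bigr]^{1/2}.
  \end{align*}
  We call $\Bp$, $\BMO$ and $\HH$ the spaces on which these norms are finite.%
  \footnote{In \cite{DZ} the BMO norm is written without the square root.
  This affects none of the assertions made there.}
\end{definition}

The space $\HH$ is a Banach space. It contains $\Bp \times \BMO$, because $|Y|_\infty \le |Y_T| + |Y|_p$.

\begin{theorem}
  \label{thm:main}
  Let $T>0$, $q \in [1,2)$ and $p>2$ with $1/p+1/q>1$.
  Let $\xi \in L^\infty(\F_T)$, $\eta \in C^\qvar([0,T],\R^e)$ and $g=(g_1,\dots,g_e)$ with
  $g_i \in C^2_b(\R)$. Let $f:\Omega\times[0,T]\times\R\times\R^d\to\R$ be progressively measurable
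  and such that, almost surely, for all $t,y,y',z,z'$,
  \begin{align*}
    |f(t,0,0)| \le C_f, \qquad |f(t,y,z)-f(t,y',z')| \le C_f\,(|y-y'|+|z-z'|).
  \end{align*}
  \begin{enumerate}[label=(\roman*)]
    \item Equation \eqref{eq:BSDE}, with the $d\eta$ term a pathwise Young integral, has a solution
      $(Y,Z) \in \Bp\times\BMO$. It is the only solution in $\HH$.
    \item Let $(Y^i,Z^i)$, $i=1,2$, be the solutions for data $(\xi_i,f_i,g,\eta)$ as above.
      If $\xi_1\le\xi_2$ and $f_1\le f_2$, then $Y^1\le Y^2$.
    \item Let $(Y,Z)$ and $(Y',Z')$ be the solutions for $(\xi,f,g,\eta)$ and $(\xi',f,g,\eta')$,
      where $\|\xi\|_\infty$, $\|\xi'\|_\infty$, $|\eta|_q$ and $|\eta'|_q$ are at most $M$. Then
      \begin{align*}
        \|Y-Y'\|_{p,2} + \|Z-Z'\|_{\BMO}
        \le C(M)\bigl( \|\xi-\xi'\|_\infty + |\eta-\eta'|_q \bigr).
      \end{align*}
      In particular the solution map is locally uniformly continuous.
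    \item If in addition $\eta=\eta'$, then
      \begin{align*}
        |Y_0-Y_0'| \le C(M)\,\E[ |\xi-\xi'|^2 ]^{1/2}.
      \end{align*}
  \end{enumerate}
\end{theorem}

\begin{remark}
  This contains the main theorem of \cite{DZ}, with the same numbering of the four parts.
  Only the proof of (ii) uses that $Y$ is scalar.
\end{remark}

\begin{proof}
Let $L$ be a common bound for $C_f$ and for the Euclidean norms of $g$, $g'$ and $g''$.
Constants $C(\cdots)$ depend only on the displayed arguments and on $T,p,q,L$ and the dimensions.
The mean-square variation of a process $X$ on an interval $I$ is the seminorm
\begin{align}
  \label{eq:bracket}
  [X]_I := \sup_\pi \E\Bigl[ \sum_{[u,v]\in\pi} |X_{u,v}|^2 \Bigr]^{1/2},
\end{align}
where $\pi$ ranges over the partitions of $I$. Note that the supremum is outside the expectation.
For $(U,V) \in \HH$ and a partition $\pi$ of $[t,T]$ we abbreviate
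\begin{align*}
  Q_{t,\pi}(U,V) := \E_t\Bigl[ |U|_{\infty;[t,T]}^2 + |U|_{p;[t,T]}^2
    + \sum_{[u,v]\in\pi} |U_{u,v}|^2 + \int_t^T |V_r|^2\,dr \Bigr].
\end{align*}

\medskip
\noindent\textbf{The mean-square estimate}\\
Let $|\eta|_q\le M$ and let $(Y,Z)\in\HH$ solve \eqref{eq:BSDE}.
Let $(Y',Z')\in\HH$ solve it up to an error $H$, that is
\begin{align}
  \label{eq:approximate}
  Y'_t = \xi' + \int_t^T f(r,Y'_r,Z'_r)\,dr + \int_t^T g(Y'_r)\,d\eta_r - \int_t^T Z'_r\,dW_r - H_{t,T},
\end{align}
with $H$ continuous and $|H|_q\in L^2$. Suppose that for some constant $K\ge0$
\begin{align}
  \label{eq:K}
  \E_s \sum_{[u,v]\in\pi} |Y'_{u,v}|^2 \le K^2
  \qquad\text{for all $s<T$ and all partitions $\pi$ of $[s,T]$.}
\end{align}
We claim that, for all $t<T$ and all partitions $\pi$ of $[t,T]$,
\begin{align}
  \label{eq:main}
  Q_{t,\pi}(Y-Y',Z-Z') \le C(M,K)\, \E_t\bigl[ |\xi-\xi'|^2 + |H|_{q;[t,T]}^2 \bigr].
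\end{align}

Fix $t$ and $B\in\F_t$ with $\P(B)>0$. In the rest of this step $\|\cdot\|_2$ and $[\,\cdot\,]_I$
are taken under $\P(\cdot|B)$. This does not change conditional expectations given $\F_s$ for $s\ge t$.
So on $[t,T]$ martingales, their brackets and condition \eqref{eq:K} are preserved.

Put $U:=Y-Y'$, $V:=Z-Z'$, $G:=g(Y)-g(Y')$ and
\begin{align*}
  A_s := \int_0^s \bigl( f(r,Y_r,Z_r)-f(r,Y'_r,Z'_r) \bigr)\,dr + \int_0^s G_r\,d\eta_r + H_s,
\end{align*}
so that $U_{a,b} = -A_{a,b} + \int_a^b V_r\,dW_r$.
Since $|G|\le 2L$ and $|G|_p\le L(|Y|_p+|Y'|_p)$, Theorem \ref{thm:classical}(a) shows that $|A|_q\in L^2$.
Let $h := \Ltwo{|H|_{q;[t,T]}}$ and, for $I=[a,b]\subset[t,T]$,
\begin{gather*}
  \alpha_I := \Ltwo{|A|_{q;I}}, \qquad
  \beta_I := \Bigl\| \int_a^b V_r\,dW_r \Bigr\|_2
           = \Bigl\| \Bigl( \int_a^b |V_r|^2\,dr \Bigr)^{1/2} \Bigr\|_2, \\
  N_I := \Ltwo{|U|_{\infty;I}} + \Ltwo{|U|_{p;I}} + [U]_I + \beta_I .
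\end{gather*}

We first bound $N_I$ in terms of $\alpha_I$. In the identity
$U_a + \int_a^b V_r\,dW_r = U_b + A_{a,b}$ the two terms on the left are orthogonal, so
$\beta_I \le \|U_b\|_2+\alpha_I$.
Martingale increments are orthogonal and $q\le2$, so $[U]_I \le \alpha_I+\beta_I$.
Theorem \ref{thm:classical}(b) gives $\Ltwo{|U|_{p;I}} \le \alpha_I + c_p\beta_I$.
Finally $|U|_{\infty;I}\le|U_b|+|U|_{p;I}$. Hence, with $c\ge1$ depending only on $p$,
\begin{align}
  \label{eq:N}
  N_I \le c\,\bigl( \|U_b\|_2+\alpha_I \bigr) < \infty.
\end{align}

Next we bound $\alpha_I$ in terms of $N_I$. We have $\|G_a\|_2\le LN_I$, and Lemma \ref{lem:composition}
with $X=Y'$ gives $[G]_I\le L(1+K)N_I$. Using the Cauchy--Schwarz inequality for the $dr$ integral
and Lemma \ref{lem:young} for the $d\eta$ integral, we obtain
\begin{align}
  \label{eq:alpha}
  \alpha_I \le \varepsilon_I N_I + h, \qquad
  \varepsilon_I := L\bigl( (b-a) + (b-a)^{1/2} + \kappa_q (2+K)\,|\eta|_{q;I} \bigr).
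\end{align}

The function $s\mapsto s+|\eta|_{q;[0,s]}^q$ is continuous and increasing, with values in $[0,T+M^q]$,
and its increment over $I$ is at least $(b-a)+|\eta|_{q;I}^q$.
We can therefore cut $[t,T]$ into at most $C(M,K)$ intervals $I$ with $c\,\varepsilon_I\le1/2$.
On each of them \eqref{eq:N} and \eqref{eq:alpha} give
\begin{align*}
  \|U_a\|_2 \le N_I \le 2c\,\bigl( \|U_b\|_2+h \bigr), \qquad \alpha_I\le N_I+h.
\end{align*}
By backward induction from $U_T=\xi-\xi'$, each of these $\alpha_I$ is at most
$C(M,K)(\|\xi-\xi'\|_2+h)$. As $\alpha_{[t,T]}\le\sum_I\alpha_I$, inequality \eqref{eq:N} on $[t,T]$ now yields
\begin{align*}
  N_{[t,T]} \le C(M,K)\bigl( \|\xi-\xi'\|_2+h \bigr).
\end{align*}
Squaring, we see that \eqref{eq:main} holds after both sides are averaged over $B$.
The constant does not depend on $t$ or on $B\in\F_t$, so \eqref{eq:main} follows.

\medskip
\noindent\textbf{A priori bound}\\
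Let $(Y,Z)\in\HH$ solve \eqref{eq:BSDE} with $\|\xi\|_\infty,|\eta|_q\le M$.
The pair $(Y',Z')=(0,0)$ satisfies \eqref{eq:K} with $K=0$. It satisfies \eqref{eq:approximate} with
\begin{align*}
  \xi'=0, \qquad H_s=\int_0^s f(r,0,0)\,dr+g(0)\,\eta_{0,s}, \qquad |H|_q\le L(T+M).
\end{align*}
So \eqref{eq:main} provides a constant $K(M)$ such that
\begin{align}
  \label{eq:apriori}
  Q_{t,\pi}(Y,Z)\le K(M)^2 \qquad\text{for all $t$ and $\pi$.}
\end{align}
Thus $(Y,Z)\in\Bp\times\BMO$, and $Y$ itself satisfies \eqref{eq:K} with $K=K(M)$.

\medskip
\noindent\textbf{Uniqueness and continuity}\\
Let $(Y,Z),(Y',Z')\in\HH$ be solutions for data as in (iii).
By \eqref{eq:apriori}, $Y'$ satisfies \eqref{eq:K} with $K=K(M)$.
Moreover \eqref{eq:approximate} holds with $H=\int_0^\cdot g(Y'_r)\,d(\eta-\eta')_r$.
Under any $\P(\cdot|B)$ with $B\in\F_t$ we have $\|g(Y'_t)\|_2+[g(Y')]_{[t,T]}\le L(1+K)$.
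Hence Lemma \ref{lem:young} gives
\begin{align*}
  \E_t\bigl[ |H|_{q;[t,T]}^2 \bigr] \le \kappa_q^2L^2(1+K)^2\,|\eta-\eta'|_q^2,
\end{align*}
and \eqref{eq:main} becomes
\begin{align}
  \label{eq:stability}
  Q_{t,\pi}(Y-Y',Z-Z') \le C(M)\bigl( \E_t[|\xi-\xi'|^2] + |\eta-\eta'|_q^2 \bigr).
\end{align}
For equal data this is uniqueness in $\HH$. Taking the essential supremum in $\omega$ and the supremum
in $t$ gives (iii). Taking $t=0$ and $\eta=\eta'$ gives (iv).

\medskip
\noindent\textbf{Existence}\\
Choose $\bar q\in(q,2)$ with $1/p+1/\bar q>1$. Extend $\eta$ continuously by constants outside $[0,T]$
and mollify it. This gives smooth paths $\eta^n$ with $|\eta^n-\eta|_\infty\to0$ and, by Minkowski's
inequality, $|\eta^n|_{\bar q}\le|\eta^n|_q\le|\eta|_q$.
Since $|x|_{\bar q}^{\bar q}\le|x|_q^q\,(2|x|_\infty)^{\bar q-q}$ for every path $x$,
we have $|\eta^n-\eta|_{\bar q}\to0$.

With $\eta^n$ in place of $\eta$, equation \eqref{eq:BSDE} is a classical BSDE with the Lipschitz driver
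$f(t,y,z)+g(y)\dot\eta^n_t$. By Theorem \ref{thm:classical}(c) it has a solution $(Y^n,Z^n)$,
which lies in $\HH$ by Theorem \ref{thm:classical}(b).
Estimate \eqref{eq:stability}, with $t=0$ and with $\bar q$ in place of $q$, shows that these solutions
form a Cauchy sequence in $\HH$. Let $(Y,Z)$ be its limit.

The $dr$ and $dW$ integrals in the equation converge in $L^2$.
Along a subsequence $|Y^n-Y|_\infty+|Y^n-Y|_p\to0$ almost surely.
Then $g(Y^n)\to g(Y)$ uniformly and, by \eqref{eq:increment} below,
\begin{align*}
  |g(Y^n)-g(Y)|_p \le L\,|Y^n-Y|_p + L\,|Y^n-Y|_\infty\,|Y|_p \to 0.
\end{align*}
By Theorem \ref{thm:classical}(a) with exponents $p$ and $\bar q$, it follows that
$\int_t^T g(Y^n_r)\,d\eta^n_r\to\int_t^T g(Y_r)\,d\eta_r$ almost surely along this subsequence.
So $(Y,Z)$ satisfies \eqref{eq:BSDE} for each $t$, and by continuity for all $t$ simultaneously.
It lies in $\Bp\times\BMO$ by \eqref{eq:apriori}. This completes the proof of (i).

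\medskip
\noindent\textbf{Comparison}\\
Use the same $\eta^n$ for both equations. The drivers $f_i(t,y,z)+g(y)\dot\eta^n_t$ are ordered, so the
approximating solutions satisfy $Y^{1,n}\le Y^{2,n}$ by Theorem \ref{thm:classical}(c).
By the previous step $|Y^{i,n}-Y^i|_\infty\to0$ in $L^2$, and (ii) follows.
\end{proof}

\section{Appendix - Young integration in mean square}
\label{sec:appendix}

For $p\ge1$ the $p$-variation of a path $X$ on a compact interval $I$ is
\begin{align*}
  |X|_{p;I} := \sup_\pi \Bigl( \sum_{[u,v]\in\pi}|X_{u,v}|^p \Bigr)^{1/p},
\end{align*}
with $\pi$ ranging over the partitions of $I$. The continuous paths for which it is finite form the
space $C^\pvar$. This seminorm is nonincreasing in $p$, subadditive when $I$ is cut into pieces,
and lower semicontinuous under pointwise convergence. For $X\in C^\pvar$ the function
$(u,v)\mapsto|X|_{p;[u,v]}^p$ is superadditive and continuous \cite[Proposition 5.8]{FV}.

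The three results that we quote are collected in the next theorem.

\begin{theorem}[Classical results]
  \label{thm:classical}
  Let $I=[a,b]$.
  \begin{enumerate}[label=(\alph*)]
    \item \textup{(Young \cite{Y}; see \cite[Theorem 6.8]{FV}.)}
      Let $G\in C^\pvar(I,\R^e)$ and $\eta\in C^\qvar(I,\R^e)$ with $1/p+1/q>1$.
      For $s\in I$ the sums $\sum_{[u,v]\in\pi}G_u\eta_{u,v}$ over partitions of $[a,s]$ converge,
      as the mesh tends to zero, to a limit $\int_a^sG_r\,d\eta_r$. It is continuous in $s$, and
      \begin{align*}
        \Bigl| \int_a^\cdot G_r\,d\eta_r \Bigr|_{q;I} \le c_{p,q}\,\bigl( |G_a|+|G|_{p;I} \bigr)\,|\eta|_{q;I}.
      \end{align*}
    \item \textup{(L\'epingle \cite{L}; see \cite[Theorem 14.12]{FV}.)}
      For $p>2$ there is a constant $c_p$ such that every continuous square-integrable martingale $X$
      on $I$ satisfies $\Ltwo{|X|_{p;I}}\le c_p\|X_{a,b}\|_2$.
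    \item \textup{(Pardoux and Peng \cite{PP}; see \cite[Theorems 2.1 and 2.2]{EPQ}.)}
      Let $\xi$ and $f$ be as in Theorem \ref{thm:main}, and let $g=0$. Then \eqref{eq:BSDE} has a unique
      adapted solution with $\E[|Y|_\infty^2+\int_0^T|Z_r|^2dr]<\infty$.
      For two such equations, $\xi_1\le\xi_2$ and $f_1\le f_2$ imply $Y^1\le Y^2$.
  \end{enumerate}
\end{theorem}

When $\eta$ is deterministic, the $p$-variation in Young's inequality can be traded for the
mean-square variation \eqref{eq:bracket}.

\begin{lemma}
  \label{lem:young}
  Let $q\in[1,2)$, $1/p+1/q>1$ and $I=[a,b]$. Let $\eta\in C^\qvar(I,\R^e)$ be deterministic, and let
  $G$ be a process, on any probability space, with paths in $C^\pvar(I,\R^e)$. Then
  \begin{align*}
    \Bigl\|\, \Bigl| \int_a^\cdot G_r\,d\eta_r \Bigr|_{q;I} \Bigr\|_2
    \le \kappa_q\,\bigl( \|G_a\|_2+[G]_I \bigr)\,|\eta|_{q;I},
    \qquad \kappa_q := \sum_{n\ge0}2^{n(1/2-1/q)}<\infty.
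  \end{align*}
\end{lemma}

\begin{proof}
  We may assume $|\eta|_{q;I}=1$. Then $\tau(s):=|\eta|_{q;[a,s]}^q+(s-a)/(b-a)$ is an increasing
  homeomorphism of $I$ onto $[0,2]$. Let $\pi_n$ be the partition with points
  $\tau^{-1}(k2^{1-n})$, $0\le k\le2^n$. Its mesh tends to zero, so
  \begin{align*}
    S^n_s := \sum_{[u,v]\in\pi_n} G_u\,\eta_{u\wedge s,v\wedge s} \to \int_a^sG_r\,d\eta_r
    \qquad\text{for every } s\in I.
  \end{align*}
  Each of the $2^n$ intervals $[u,v]\in\pi_n$ is split by $\pi_{n+1}$ at one point $m$, and
  superadditivity gives $|\eta|_{q;[m,v]}^q\le\tau(v)-\tau(m)=2^{-n}$. Since
  \begin{align*}
    S^{n+1}_s-S^n_s=\sum_{[u,v]\in\pi_n}G_{u,m}\,\eta_{m\wedge s,v\wedge s},
  \end{align*}
  the triangle and Cauchy--Schwarz inequalities yield
  \begin{align*}
    |S^{n+1}-S^n|_{q;I} \le 2^{-n/q}\sum_{[u,v]\in\pi_n}|G_{u,m}|
    \le 2^{n(1/2-1/q)}\Bigl( \sum_{[u,v]\in\pi_{n+1}}|G_{u,v}|^2 \Bigr)^{1/2}.
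  \end{align*}
  As $\pi_{n+1}$ is deterministic, the last factor has $L^2$ norm at most $[G]_I$.
  Also $|S^0|_{q;I}\le|G_a|$. By lower semicontinuity the $q$-variation of the integral is at most
  $|G_a|+\sum_{n\ge0}|S^{n+1}-S^n|_{q;I}$, and it remains to take $L^2$ norms.
\end{proof}

The second lemma handles the nonlinearity. It holds on any filtered probability space.

\begin{lemma}
  \label{lem:composition}
  Let $g\in C^2(\R,\R^e)$ with $|g'|,|g''|\le L$. Let $X$ and $U$ be continuous adapted processes on
  $I=[a,b]$, and let $G:=g(X+U)-g(X)$. Then
  \begin{align}
    \label{eq:increment}
    |G_{u,v}| \le L\,|U_{u,v}| + L\,|U_u|\,|X_{u,v}|.
  \end{align}
  If $\E_s\sum_{[u,v]\in\pi}|X_{u,v}|^2\le K^2$ for all $s\in[a,b)$ and all partitions $\pi$ of $[s,b]$, then
  \begin{align*}
    [G]_I \le L\,[U]_I + LK\,\Ltwo{|U|_{\infty;I}}.
  \end{align*}
\end{lemma}

\begin{proof}
  The function $\phi(x):=g(x+U_u)-g(x)$ satisfies $|\phi'|\le L|U_u|$, and
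  \begin{align*}
    G_{u,v} = \bigl( g(X_v+U_v)-g(X_v+U_u) \bigr) + \bigl( \phi(X_v)-\phi(X_u) \bigr).
  \end{align*}
  This proves \eqref{eq:increment}. Given a partition $a=t_0<\dots<t_n=b$, put
  $m_i:=\max_{j\le i}|U_{t_j}|^2$ and $m_{-1}:=0$.
  The differences $m_j-m_{j-1}$ are nonnegative and $\F_{t_j}$-measurable, so
  \begin{align*}
    \E\sum_{i=0}^{n-1}|U_{t_i}|^2|X_{t_i,t_{i+1}}|^2
    &\le \E\sum_{i=0}^{n-1}m_i\,|X_{t_i,t_{i+1}}|^2 \\
    &= \E\sum_{j=0}^{n-1}(m_j-m_{j-1})\,\E_{t_j}\sum_{i=j}^{n-1}|X_{t_i,t_{i+1}}|^2
    \le K^2\,\E\bigl[ |U|_{\infty;I}^2 \bigr].
  \end{align*}
  The claim now follows from \eqref{eq:increment} and the triangle inequality in $L^2(\Omega;\R^n)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} D.~Becherer and Y.~Sun,
\emph{Rough backward SDEs with discontinuous Young drivers}, arXiv:2505.20437.

\bibitem{DT} F.~Delbaen and S.~Tang,
\emph{Harmonic analysis of stochastic equations and backward stochastic differential equations},
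Probab. Theory Related Fields 146 (2010), 291--336.

\bibitem{DF} J.~Diehl and P.~Friz,
\emph{Backward stochastic differential equations with rough drivers},
Ann. Probab. 40 (2012), 1715--1758.

\bibitem{DZ} J.~Diehl and J.~Zhang,
\emph{Backward stochastic differential equations with Young drift},
Probab. Uncertain. Quant. Risk 2 (2017); arXiv:1610.03719.

\bibitem{EPQ} N.~El Karoui, S.~Peng and M.~C.~Quenez,
\emph{Backward stochastic differential equations in finance},
Math. Finance 7 (1997), 1--71.

\bibitem{FP} D.~Feyel and A.~de La Pradelle,
\emph{Curvilinear integrals along enriched paths},
Electron. J. Probab. 11 (2006), 860--892.

\bibitem{FSZZ} P.~K.~Friz, J.~Song, H.~Zhang and K.~Zhang,
\emph{Rough backward stochastic differential equations}, arXiv:2609.06606.

\bibitem{FV} P.~K.~Friz and N.~B.~Victoir,
\emph{Multidimensional Stochastic Processes as Rough Paths: Theory and Applications},
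Cambridge University Press, 2010.

\bibitem{G} A.~M.~Garsia,
\emph{Martingale Inequalities: Seminar Notes on Recent Progress}, W.~A.~Benjamin, 1973.

\bibitem{L} D.~L\'epingle,
\emph{La variation d'ordre $p$ des semi-martingales},
Z. Wahrscheinlichkeitstheorie verw. Gebiete 36 (1976), 295--316.

\bibitem{LT} J.~Liang and S.~Tang,
\emph{Multidimensional backward stochastic differential equations with rough drifts},
arXiv:2301.12434.

\bibitem{PP} E.~Pardoux and S.~Peng,
\emph{Adapted solution of a backward stochastic differential equation},
Systems Control Lett. 14 (1990), 55--61.

\bibitem{SZZ} J.~Song, H.~Zhang and K.~Zhang,
\emph{Backward stochastic differential equations with nonlinear Young drivers I}, arXiv:2504.18632.

\bibitem{Y} L.~C.~Young,
\emph{An inequality of the H\"older type, connected with Stieltjes integration},
Acta Math. 67 (1936), 251--282.

\end{thebibliography}

\end{document}
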